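\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Homogeneous curves of Nagata dimension one]{Isometrically homogeneous curves of Nagata dimension one: a parity proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne proved that a proper isometrically homogeneous curve has Nagata dimension $1$ exactly when it is linearly connected. We give a short, self-contained proof, which consists of a count modulo $2$ along the orbit of a single isometry. It uses no planar topology and no structure theory of topological groups. The same argument shows that properness can be dropped.
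\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By an {\em isometrically homogeneous curve} we mean a metric space that is homeomorphic to $\R$ and has a transitive group of isometries. Every translation-invariant distance on $\R$ inducing the usual topology gives such a curve. Although these spaces are topologically lines, they may wind tightly, so that an arc with nearby endpoints has large diameter. Linear connectedness is the condition that limits this winding.

The purpose of this note is to give a simpler proof of the following result, according to which the winding is detected by the Nagata dimension. The definitions are recalled in Section~\ref{definitions}.

\begin{theorem}[Le Donne {\cite[Theorem 1.2]{LD}}]\label{main}
Let $X$ be an isometrically homogeneous curve whose balls are relatively compact. Then $\dim_N X=1$ if and only if $X$ is linearly connected.
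\end{theorem}

The substantial implication is that dimension $1$ forces linear connectedness. We reduce it to a statement about colorings of the integers, Lemma~\ref{coloring}, which is proved by counting modulo $2$. None of the results cited in this introduction is used in the proofs.

\subsection{Earlier contributions and some remarks}
Bishop \cite{Bishop} showed that biLipschitz homogeneous curves in the plane are linearly connected (`bounded turning'). Freeman and Herron \cite{FH} related the failure of this property to Assouad dimension at least $2$. Invariant distances of infinite Nagata dimension were constructed by Higes \cite{Higes}.

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{LD}. There, the solution of Hilbert's fifth problem reduces the theorem to translation-invariant distances. A characterization of Nagata dimension from \cite{LS} then gives a coloring in two colors, which is pulled back to a rectangular board. The Hex theorem \cite{Gale} and the pigeonhole principle yield a monochromatic essential loop in a cylinder. The proof ends with a topological lemma, stated there without proof, that such a loop meets each of its rotations.

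We keep two ideas from \cite{LD}: a short step along the curve and a shortcut across it generate a discrete cylinder, and a monochromatic set should be compared with its translates. The graph $\Gamma_m$ below is a helical version of that cylinder. The simplification is to look for a set that {\em separates the two ends}, instead of a loop. Such a set is found by parity, and its smallest and largest elements suffice to show that it meets a translate. Moreover, the graph is built from one isometry, so the structure of the isometry group plays no role.

These tools have precedents. The counting is of the kind used for Sperner's lemma. Cohomological and mod $2$ arguments were applied to separating sets in graphs by Babson and Benjamini \cite{BB} and by Tim\'ar \cite{Timar}. Fujiwara and Whyte \cite{FW} obtained bottlenecks from covers of multiplicity two when short loops generate the homology. The alternative `$l$ or $m-l$' in Lemma~\ref{coloring}, and the use of extreme points, are in the spirit of Hopf's theorem on chords of planar continua \cite{Hopf}.

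\subsection{Definitions and a further result}\label{definitions}
A metric space is {\em proper} if its balls are relatively compact. A cover is {\em $D$-bounded} if its members have diameter at most $D$. It has {\em $s$-multiplicity at most $k$} if no set of diameter at most $s$ meets more than $k$ of its members.

\begin{definition}[Nagata dimension]
We say that $\dim_N X\le n$ {\em with constant $c>0$} if, for every $s>0$, the space $X$ has a $cs$-bounded cover of $s$-multiplicity at most $n+1$. The {\em Nagata dimension} $\dim_N X$ is the infimum of the integers $n$ for which such a constant exists.
\end{definition}

\begin{definition}[Linear connectedness]
Given $\lambda\ge1$, a metric space is {\em $\lambda$-linearly connected} if any two points $x,y$ lie in a connected set of diameter at most $\lambda\, d(x,y)$. It is {\em linearly connected} if this holds for some $\lambda$.
\end{definition}

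We identify a curve $(X,d)$ with $\R$ by an arbitrary homeomorphism, in order to speak of order and intervals. Diameters always refer to $d$. Since the connected sets are the intervals, $X$ is $\lambda$-linearly connected exactly when
\begin{equation}\label{LC}
\diam[x,y]\le\lambda\, d(x,y)\qquad\text{for all }x<y.
\end{equation}

Theorem~\ref{main} is proved in Section~\ref{proof}. In Section~\ref{nonproper} we add a short argument that gives the following extension.

\begin{theorem}\label{general}
Theorem~\ref{main} holds for every isometrically homogeneous curve, proper or not.
\end{theorem}

\section{Nagata dimension one and linear connectedness}\label{proof}

We treat the two implications separately. The converse of the next statement is Proposition~\ref{converse}, and together they give Theorem~\ref{main}.

\begin{theorem}\label{hard}
Let $X$ be a proper isometrically homogeneous curve. If $\dim_N X\le1$ with constant $c$, then $X$ is $(c+1)$-linearly connected.
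\end{theorem}

Here is the plan. Given $x<y$, we iterate an isometry that moves $x$ slightly to the right, and arrive near $y$ after $m$ steps. A cover at scale roughly $d(x,y)$ colors the orbit. For each $0<l<m$ we find two points of the same color that are $l$ or $m-l$ steps apart. This bounds the distance between any two points of the orbit that lie in $[x,y]$.

\subsection{Two lemmas}
The first lemma contains all that we need from homogeneity in this section.

\begin{lemma}\label{orbit}
Let $a<b$ be points of an isometrically homogeneous curve. There is an increasing sequence $(p_n)_{n\in\Z}$, with $p_0=a$ and $p_1=b$, such that
\begin{enumerate}
\item $d(p_i,p_j)=h(|i-j|)$ for all $i,j$, where $h(k):=d(p_0,p_k)$;
\item each arc $[p_n,p_{n+1}]$ is isometric to $[a,b]$;
\item $p_n\to\pm\infty$ as $n\to\pm\infty$, so that these arcs cover the curve.
\end{enumerate}
\end{lemma}

\begin{proof}
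Take an isometry $f$ with $f(a)=b$. If $f$ is increasing, set $g:=f$. Otherwise $f$ is decreasing and so fixes a point $q$. In that case take an isometry $\varphi$ with $\varphi(a)=q$ and set $g:=f\circ\varphi^{-1}\circ f\circ\varphi$. In both cases $g$ is an increasing isometry with $g(a)=b$.

The sequence $p_n:=g^n(a)$ is increasing and satisfies (1) and (2). It has no finite limit in either direction, because $d(p_n,p_{n+1})=d(a,b)>0$ for all $n$. This gives (3).
\end{proof}

For $m\ge1$, let $\Gamma_m$ be the graph on $\Z$ in which two integers are adjacent if they differ by $1$, $m$, or $m+1$. Connectedness of subsets of $\Z$ will refer to this graph. A {\em triangle} is a set of three pairwise adjacent integers. Given a coloring of $\Z$, with any set of colors, a {\em cluster} is a maximal connected monochromatic set. The clusters partition $\Z$.

\begin{lemma}\label{coloring}
Suppose that the vertices of $\Gamma_m$ are colored so that every cluster is finite and no triangle has three colors. Then, for each integer $l$ with $0<l<m$, there are two integers of the same color that differ by $l$ or by $m-l$.
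\end{lemma}

\begin{proof}
{\em Step 1: two distinct clusters $U,V$ are joined by an odd number of the edges $\{n,n+1\}$.}
Let $L$ be the union of the clusters that contain a negative integer. If one of them also contains a nonnegative integer, then it meets $\{0,\dots,m\}$. So there are only finitely many such clusters, and $L$ is bounded above. Since $L$ contains all negative integers, the number of edges $\{n,n+1\}$ with exactly one endpoint in $L$ is finite and odd. Sorting these edges by the pair of clusters that they join, we find $U$ and $V$.

\smallskip
{\em Step 2: a connected set that contains an integer below $\min U$ and an integer above $\max U$ meets $U$.}
We compute in $\Z/2\Z$. Put $\omega(i,j):=1$ if one of $i,j$ is in $U$ and the other is in $V$, and $\omega(i,j):=0$ otherwise. Two vertices of any triangle have the same color, and hence lie in the same cluster. So either none or two of its edges join $U$ to $V$, and $\omega$ sums to $0$ around the triangle. Define
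$$\sigma(n):=\sum_{i<n}\omega(i,i+1),\qquad \eta(i,j):=\omega(i,j)+\sigma(i)+\sigma(j).$$
Then $\sigma=0$ below $\min U$ and, by Step 1, $\sigma=1$ above $\max U$.

The function $\eta$ also sums to $0$ around each triangle, and it vanishes on the edges $\{n,n+1\}$. The triangles $\{n,n+m,n+m+1\}$ and $\{n,n+1,n+m+1\}$ therefore give
$$\eta(n,n+m)=\eta(n,n+m+1)=\eta(n+1,n+m+1)$$
for all $n$. Thus $\eta$ takes a single value on all edges of length $m$ or $m+1$. This value is $0$, as one sees on an edge below $\min U$. Hence $\sigma(i)+\sigma(j)=\omega(i,j)$ on every edge. In particular, $\sigma$ is constant on each connected set that avoids $U$, and Step 2 follows.

\smallskip
{\em Step 3.} Consider
$$W:=(U+l)\cup(U+l-m).$$
This set is connected, since both translates are connected and $u+l$ is adjacent to $u+l-m$ for $u\in U$. It contains $\min U+l-m<\min U$ and $\max U+l>\max U$. By Step 2 it meets $U$. So two elements of $U$ differ by $l$ or by $m-l$.
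\end{proof}

\subsection{Proof of Theorem~\ref{hard}}\label{proofhard}
Fix $x<y$ and $\eps>0$, and set $s:=d(x,y)+\eps$. Choose $b\in(x,y]$ with $\diam[x,b]\le\eps$, and let $p_n$ and $h$ be given by Lemma~\ref{orbit} for the points $x<b$. Take $m\ge1$ with $p_m\le y<p_{m+1}$. All the arcs $[p_n,p_{n+1}]$ have diameter at most $\eps$, so
\begin{equation}\label{steps}
h(1)\le s,\qquad h(m)\le s,\qquad h(m+1)\le s.
\end{equation}

Take a $cs$-bounded cover of $X$ of $s$-multiplicity at most $2$. As the color of $n\in\Z$, choose a member of the cover that contains $p_n$. By \eqref{steps}, the map $n\mapsto p_n$ sends each triangle of $\Gamma_m$ to a set of diameter at most $s$. Hence no triangle has three colors. Since $X$ is proper, the members of the cover are relatively compact. So the clusters are finite, by Lemma~\ref{orbit}(3).

For $0<l<m$, Lemma~\ref{coloring} now gives $h(l)\le cs$ or $h(m-l)\le cs$. Since $h(l)\le h(m)+h(m-l)$, in both cases
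$$h(l)\le(c+1)s.$$
This also holds for $l=0$ and $l=m$, so $\diam\{p_0,\dots,p_m\}\le(c+1)s$. Every point of $[x,y]$ is within $\eps$ of this set. Therefore
$$\diam[x,y]\le(c+1)\bigl(d(x,y)+\eps\bigr)+2\eps.$$
Letting $\eps\to0$, we obtain \eqref{LC} with $\lambda=c+1$.\qed

\subsection{The converse implication}
As observed in \cite{LD}, this direction is easy for curves. We include a proof.

\begin{proposition}\label{converse}
A $\lambda$-linearly connected isometrically homogeneous curve $X$ has Nagata dimension $1$, with constant $2\lambda^2$.
\end{proposition}

\begin{proof}
Fix $s>0$. If $\diam X\le2\lambda s$, use the cover $\{X\}$. Otherwise, since $X$ is connected, there are $a<b$ with $d(a,b)=2\lambda s$. By \eqref{LC}, the arcs $[p_n,p_{n+1}]$ of Lemma~\ref{orbit} form a $2\lambda^2s$-bounded cover. A set that meets three of these arcs contains points $x<y$ such that $[x,y]$ contains the middle one. Then
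$$\lambda\, d(x,y)\ge\diam[x,y]\ge2\lambda s,$$
so the set has diameter greater than $s$. Thus the cover has $s$-multiplicity at most $2$, and $\dim_N X\le1$.

The members of a cover of $s$-multiplicity $1$ are open and disjoint, so by connectedness one of them is $X$. For fixed $c$, such a cover is not $cs$-bounded when $s$ is small. Hence $\dim_N X\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Curves that are not proper}\label{nonproper}

Properness was used only once, to ensure that the clusters in Section~\ref{proofhard} are finite. We now show that an infinite cluster would bound the diameter of the whole curve.

\begin{proof}[Proof of Theorem~\ref{general}]
Proposition~\ref{converse} does not assume properness. For the other implication, let $\dim_N X\le1$ with constant $c$, and keep the notation of Section~\ref{proofhard}.

Suppose that a cluster $U$ is infinite, and let $k\ge0$ be an integer. Fix $u\in U$ and follow a path in $U$ from $u$ until it first reaches a vertex $v$ with $|v-u|\ge k$. Then $|v-u|=k+j$ with $0\le j\le m$, and so
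$$h(k)\le h(k+j)+h(j)\le cs+\diam[x,y].$$
Every point of $X$ is within $\eps$ of some $p_n$, and $s\le\diam[x,y]+\eps$. Hence
$$\diam X\le(c+1)\diam[x,y]+(c+2)\eps.$$
Consequently, if
\begin{equation}\label{small}
(c+1)\diam[x,y]<\diam X,
\end{equation}
then all clusters are finite once $\eps$ is small enough, and Section~\ref{proofhard} gives $\diam[x,y]\le(c+1)\,d(x,y)$.

If $X$ is unbounded, then \eqref{small} always holds and we are done. If $X$ is bounded, choose a nonempty open interval $J$ with $(c+1)\diam J<\diam X$, and a ball $B(o,\delta)\subseteq J$. When $d(x,y)<\delta$, an isometry taking $x$ to $o$ maps $[x,y]$ into $J$, so \eqref{small} holds. When $d(x,y)\ge\delta$, we have $\diam[x,y]\le\delta^{-1}(\diam X)\,d(x,y)$. Thus \eqref{LC} holds with $\lambda=\max\{c+1,\delta^{-1}\diam X\}$.
\end{proof}

\begin{thebibliography}{Tim13}

\bibitem[BB99]{BB}
E.~Babson and I.~Benjamini, \emph{Cut sets and normed cohomology with applications to percolation}, Proc. Amer. Math. Soc. \textbf{127} (1999), 589--597.

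\bibitem[Bis01]{Bishop}
C.~J. Bishop, \emph{Bi-Lipschitz homogeneous curves in $\R^2$ are quasicircles}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2655--2663.

\bibitem[FH10]{FH}
D.~M. Freeman and D.~A. Herron, \emph{Bilipschitz homogeneity and inner diameter distance}, J. Anal. Math. \textbf{111} (2010), 1--46.

\bibitem[FW07]{FW}
K.~Fujiwara and K.~Whyte, \emph{A note on spaces of asymptotic dimension one}, Algebr. Geom. Topol. \textbf{7} (2007), 1063--1070; arXiv:math/0610391.

\bibitem[Gal79]{Gale}
D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979), 818--827.

\bibitem[Hig08]{Higes}
J.~Higes, \emph{Assouad--Nagata dimension of nilpotent groups with arbitrary left invariant metrics}, arXiv:0804.4533 (2008).

\bibitem[Hop37]{Hopf}
H.~Hopf, \emph{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment. Math. Helv. \textbf{9} (1937), 303--319.

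\bibitem[LD11]{LD}
E.~Le~Donne, \emph{Properties of isometrically homogeneous curves}, arXiv:1108.5830 (2011).

\bibitem[LS05]{LS}
U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), no.~58, 3625--3655.

\bibitem[Tim13]{Timar}
\'A.~Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. \textbf{141} (2013), 475--480; arXiv:0711.1713.

\end{thebibliography}

\end{document}
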